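\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Joint coboundaries which are not double]
{An elementary construction of joint coboundaries which are not double coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A35, 37A05. Secondary: 37A20, 37A30}
\keywords{commuting contractions, joint coboundaries, double coboundaries,
$\mathbb Z^2$ actions, circle rotations, gliding hump}

\begin{abstract}
Cohen and Lin proved that the generators of an aperiodic measure preserving
$\Z^2$-action on a standard probability space have a joint coboundary in $L_2$ which
is not a double coboundary. They also proved that any two irrational rotations have a
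joint coboundary in $C(\T)$ which is not a measurable double coboundary. We derive
both theorems from one short lemma, whose proof uses only a telescoping identity and
the triangle inequality. Spectral theory, Rokhlin's lemma and the theory of lacunary
series are not needed, and the first theorem is obtained in every $L_p$,
$1\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a contraction on a Banach space $X$. If $z$ is a {\it coboundary}, that is,
$z\in(I-T)X$, then the sums $\sum_{i=0}^{n-1}T^iz$ telescope, and so are bounded.
Converse statements were obtained by Gottschalk and Hedlund \cite{GH} for minimal
homeomorphisms, and by Browder \cite{Br} for reflexive $X$.

Now let $T$ and $S$ be commuting contractions. A vector $z$ is a {\it joint coboundary}
if $z=(I-T)f=(I-S)g$ with $f,g\in X$, and a {\it double coboundary} if $z=(I-T)(I-S)u$
with $u\in X$. For operators induced by measure preserving transformations, $z$ is a
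{\it measurable} double coboundary if the last equation holds a.e. for some finite
measurable $u$. For $m,n\ge1$ put
$$
\Sigma_{m,n}:=\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}T^iS^j,\qquad
\Delta_{m,n}:=(I-T^m)(I-S^n).
$$
Then $\|\Delta_{m,n}\|\le4$, and telescoping gives
\begin{equation}\label{tel}
\Sigma_{m,n}(I-T)(I-S)=\Delta_{m,n}.
\end{equation}
Thus the sums $\Sigma_{m,n}z$ of a double coboundary are bounded. Cohen and Lin
\cite{CL1} proved the converse for reflexive $X$; we use only the trivial direction.
\smallskip

In \cite{CL2} Cohen and Lin exhibited joint coboundaries which are not double
coboundaries in two settings. The first is $L_2$ of an aperiodic $\Z^2$-action
\cite[Theorem 3.6]{CL2}. Their proof describes both kinds of coboundaries by spectral
measures on $\T^2$, and realizes a suitable measure below the maximal spectral type.
For this it identifies the support of the maximal spectral type with a joint spectrum,
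which is computed by Rokhlin's lemma. The second setting is that of two irrational
rotations, where the joint coboundary is continuous and there is no measurable solution
\cite[Theorem 4.5 and Corollary 4.6]{CL2}. Measurable solutions are excluded there by
a theorem of Anosov \cite{An} and by Herman's theorem on lacunary series \cite{He}.

We prove both results by writing down a joint coboundary, as a series, whose sums
$\Sigma_{m,n}z$ are visibly large.
\smallskip

The ingredients are classical. The series is a ``gliding hump'', as in the early proofs
of the uniform boundedness principle. That almost invariant vectors give rise to
non-trivial cocycles goes back to Guichardet \cite{Gu} (see \cite[Section 2.12]{BHV}).
For continuous cocycles this idea was used by Kocsard \cite{Ko} and Petkovi\'c \cite{Pe},
and Aaronson and Weiss \cite{AW} built bounded ergodic cocycles of ergodic $\Z^d$-actions
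as limits of coboundaries. A pair $(f,g)$ as above generates a cocycle, but
non-triviality of that cocycle is not enough here: the functions $f=1$, $g=0$ give $z=0$.
This is why we keep track of the mixed differences $\Delta_{m,n}$. Our almost invariant
vectors, sums over a square in a tower and characters of the circle, also appear in
\cite[Proposition 3.4 and Theorem 4.5]{CL2}. Inequality (\ref{tight}) below is a
two-parameter form of the easy half of Schmidt's tightness criterion for measurable
coboundaries \cite{Sc}. No result from these works is used in our proofs.
\smallskip

In Section 2 we construct the series, for any two commuting contractions. In Section 3
we apply it to aperiodic $\Z^2$-actions, and in Section 4 to irrational rotations.

\section{Joint coboundaries with large double sums}

In this section we show how to turn a sequence of almost invariant vectors into a single
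joint coboundary, whose double sums magnify the mixed differences of these vectors.

\begin{lem}\label{hump}
Let $T$ and $S$ be commuting contractions on a real or complex Banach space $X$. Let
$h_k\in X$, $k\ge1$, be unit vectors with $(I-T)h_k\to0$ and $(I-S)h_k\to0$, and let
$m_k,n_k$ be any positive integers. Then, after passing to a subsequence of the triples
$(h_k,m_k,n_k)$ and renumbering, there is a joint coboundary $z$ with
\begin{equation}\label{approx}
\big\|10^{-k}\,\Sigma_{m_k,n_k}z-\Delta_{m_k,n_k}h_k\big\|\le\tfrac12
\qquad\text{for every }k\ge1.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{tel}), $\lim_{\ell\to\infty}\Delta_{m,n}h_\ell=0$ for fixed $m,n$. Selecting
the triples one after another, we may therefore assume that for every $\ell$ the
finitely many vectors
$$
(I-T)h_\ell,\qquad (I-S)h_\ell,\qquad \Delta_{m_k,n_k}h_\ell\quad(k<\ell)
$$
have norm at most $20^{-\ell}$. Then the series
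$$
f:=\sum_{\ell\ge1}10^\ell(I-S)h_\ell,\qquad g:=\sum_{\ell\ge1}10^\ell(I-T)h_\ell
$$
converge absolutely, and $z:=(I-T)f=(I-S)g$ is a joint coboundary. By (\ref{tel}),
$$
\Sigma_{m_k,n_k}z=\sum_{\ell\ge1}10^\ell\Delta_{m_k,n_k}h_\ell .
$$
The norms of the terms with $\ell\ne k$ add up to at most
$$
4\sum_{1\le\ell<k}10^\ell+\sum_{\ell>k}2^{-\ell}
\le\tfrac49(10^k-10)+1<\tfrac12\,10^k ,
$$
which is (\ref{approx}).
\end{proof}

\section{Joint coboundaries of aperiodic $\Z^2$-actions}

In this section $\theta$ and $\tau$ are commuting invertible measure preserving
transformations of a standard probability space $(\Omega,\P)$. The action they generate
is {\it aperiodic} if $\P(\{x:\theta^i\tau^jx=x\})=0$ for every $(i,j)\ne(0,0)$ in
$\Z^2$. No ergodicity is assumed. We put $Uh=h\circ\theta$ and $Vh=h\circ\tau$, and
form $\Sigma_{m,n}$ and $\Delta_{m,n}$ with $U$ and $V$. The case $p=2$ of the next
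theorem is \cite[Theorem 3.6]{CL2}.

\begin{theo}\label{mpt}
Assume that the action is aperiodic, and let $1\le p<\infty$. Then, in the real as well
as in the complex $L_p(\Omega,\P)$, there is $z\in(I-U)L_p\cap(I-V)L_p$ with
$z\notin(I-U)(I-V)L_p$.
\end{theo}

\begin{proof}
Fix $n\ge1$. We first find a tower of size $2n\times2n$; its measure may be as small as
it happens to be, provided it is positive. The space is standard, so after discarding an
invariant null set we may take $\Omega\subset[0,1]$. By aperiodicity, the function
$$
\delta(x):=\min\big\{|\theta^i\tau^jx-x|:\ |i|,|j|<2n,\ (i,j)\ne(0,0)\big\}
$$
is positive a.e., so $\P(\delta>\varepsilon)>0$ for some $\varepsilon>0$. Intersecting
$\{\delta>\varepsilon\}$ with a suitable interval of length $\varepsilon$, we get a set
$E$ of positive measure which each of the above maps $\theta^i\tau^j$ sends into the
complement of $E$. Hence the {\it levels} $\theta^{-i}\tau^{-j}E$, $0\le i,j<2n$, are
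pairwise disjoint. Each has measure $\P(E)$, and their indicators are the functions
$U^iV^j1_E$.

Let $v:=\Sigma_{n,n}1_E$, the indicator of a union of $n^2$ levels. The functions
\begin{gather*}
(I-U)v=(I-U^n)\sum_{j=0}^{n-1}V^j1_E,\qquad
(I-V)v=(I-V^n)\sum_{i=0}^{n-1}U^i1_E,\\
\Delta_{n,n}v=v-U^nv-V^nv+U^nV^nv
\end{gather*}
equal $\pm1$ on $2n$, $2n$ and $4n^2$ levels respectively, and vanish elsewhere. So the
unit vector $h_n:=v/\|v\|_p$ satisfies
\begin{equation}\label{count}
\|(I-U)h_n\|_p^p=\|(I-V)h_n\|_p^p=\frac2n,\qquad \|\Delta_{n,n}h_n\|_p^p=4 .
\end{equation}

Lemma \ref{hump}, applied in the real $L_p$ to the triples $(h_n,n,n)$, gives a joint
coboundary $z$ and integers $n_k$ with
$$
\|\Sigma_{n_k,n_k}z\|_p\ge\big(4^{1/p}-\tfrac12\big)10^k\longrightarrow\infty .
$$
If $z=(I-U)(I-V)u$ with $u\in L_p$, real or complex, then by (\ref{tel}) these norms
would be at most $4\|u\|_p$. Hence $z$ is not a double coboundary.
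\end{proof}

{\bf Remarks.} 1. The choice of $E$ is the usual first step in proofs of Rokhlin's lemma.
The rest of that lemma, which makes the tower fill most of the space, is unnecessary
because $\P(E)$ cancels in (\ref{count}).

2. For Theorem \ref{mpt} alone, the uniform boundedness principle can replace Lemma
\ref{hump}. The pairs $(f,g)$ with $(I-U)f=(I-V)g$ form a closed subspace of
$L_p\times L_p$. If every joint coboundary were a double one, the operators
$(f,g)\mapsto\Sigma_{n,n}(I-U)f$ would be pointwise bounded on this subspace, hence
uniformly bounded. By (\ref{tel}) and (\ref{count}), the pairs
$\big((I-V)h_n,(I-U)h_n\big)$ show that they are not.

\section{Joint coboundaries of two irrational rotations}

In this section $\T=\mathbb R/\Z$, with Lebesgue measure $\P$. We write
$e(x):=\exp(2\pi ix)$ and $T_\alpha h(x):=h(x+\alpha)$, and form $\Sigma_{m,n}$ and
$\Delta_{m,n}$ with $T_\alpha$ and $T_\beta$. We apply Lemma \ref{hump} to characters.
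Since these have constant modulus, the double sums become large at {\it every} point,
which excludes measurable solutions at once. The next theorem is
\cite[Corollary 4.6]{CL2}.

\begin{theo}\label{rot}
For any irrational $\alpha$ and $\beta$ there are $f,g\in C(\T)$ with
$(I-T_\alpha)f=(I-T_\beta)g$, such that this joint coboundary is not a measurable
double coboundary.
\end{theo}

\begin{proof}
The bounded sequence $(e(q\alpha),e(q\beta))_{q\ge1}$ has a convergent subsequence.
The differences of its consecutive indices are positive integers $q_k$ with
$\lambda_k:=e(q_k\alpha)\to1$ and $\mu_k:=e(q_k\beta)\to1$. By irrationality,
$\lambda_k\ne1$ and $\mu_k\ne1$. Any number $e(\pm t)$ with $0<t\le\frac12$ has a
positive power with non-positive real part, since some multiple of $t$ lies in
$[\frac14,\frac34]$. So we can choose $m_k,n_k\ge1$ with $|1-\lambda_k^{m_k}|\ge1$ and
$|1-\mu_k^{n_k}|\ge1$.

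The unit vectors $h_k(x):=e(q_kx)$ of $C(\T)$ satisfy $T_\alpha h_k=\lambda_kh_k$ and
$T_\beta h_k=\mu_kh_k$. Hence Lemma \ref{hump} applies to them, and
$|\Delta_{m_k,n_k}h_k|\ge1$ everywhere. After renumbering, we obtain a joint coboundary
$z$ in $C(\T)$ with
\begin{equation}\label{large}
|\Sigma_{m_k,n_k}z(x)|\ge\tfrac12\,10^k\qquad\text{for all }x\in\T,\ k\ge1 .
\end{equation}

Suppose that $z=(I-T_\alpha)(I-T_\beta)u$ a.e., with $u$ finite and measurable. The
identity (\ref{tel}) is purely algebraic, so $\Sigma_{m,n}z=\Delta_{m,n}u$ a.e. This is
a signed sum of four translates of $u$, and therefore
\begin{equation}\label{tight}
\P(|\Sigma_{m,n}z|>4M)\le4\,\P(|u|>M)\qquad\text{for all }m,n\ge1,\ M>0 .
\end{equation}
Fix $M$ so large that the right-hand side is less than $1$. By (\ref{large}), the
left-hand side equals $1$ for $(m,n)=(m_k,n_k)$ with $k$ large, a contradiction.
\end{proof}

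{\bf Remarks.} 1. The functions $f$ and $g$ can be taken real. Indeed,
$\operatorname{Re}z$ and $\operatorname{Im}z$ are joint coboundaries in the real $C(\T)$,
and if both were measurable double coboundaries, $z$ would be one too.

2. Since $C(\T)\subset L_p(\T)$, the function $z$ is a joint coboundary in every
$L_p(\T)$, and it is not a double coboundary in $L_1(\T)$. Thus Theorem \ref{rot}
contains both parts of \cite[Theorem 4.5]{CL2}.

\end{document}
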